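\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ff}{{\mathbb F}_2}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\bs}{{\bf s}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\up}{\mathrm{UP}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{myclm}{Claim}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems*}{Remarks}

\begin{document}

\title[The feasible disjunction property of Frege systems]
{Noisy linear equations and the feasible disjunction property of Frege systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We prove that Frege systems, Extended Frege systems and their usual extensions do not have the feasible
disjunction property, unless they efficiently refute that a random system of linear equations over $\ff$ is
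almost solvable. The counter-example has two disjuncts and is the same for all these proof systems.
If no proof system has such refutations, it also gives a natural proofs barrier to Frege lower bounds.
\end{abstract}

\maketitle

If $U$ and $V$ are disjoint NP sets and $a$ is a string, then the statement that $a \notin U$ or $a \notin V$
translates into a tautology
\begin{equation} \label{disj}
\alpha(y) \vee \beta(x)
\end{equation}
whose disjuncts have no atom in common. One of them is therefore a tautology too. There are two things
one may hope to get from a short proof of (\ref{disj}): the information which disjunct is valid, and a short proof
of a valid disjunct.

The first is feasible interpolation. Under cryptographic assumptions it fails for the Extended Frege system
EF~\cite{KP} and for Frege systems F~\cite{BPR}. Pich and Santhanam suggested an interactive version for
disjunctions of many formulas, the KPT interpolation, and Kraj\'{\i}\v{c}ek~\cite{Kra-kpt} showed that this fails as well.
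These arguments do not touch the second hope. When $U$ and $V$ are defined by the hard bit of a one-way permutation,
the valid disjunct does have a short proof: substitute the preimage of $a$ into the other disjunct. The proof is
merely hard to find.

We use proof systems in the sense of~\cite{CR}. Write $\bs_P(\varphi)$ for the minimal size of a P-proof of $\varphi$, which is
$\infty$ if $\varphi$ is not a tautology. System P \emph{simulates} Q if $\bs_P(\varphi) \le \bs_Q(\varphi)^{O(1)}$.

\begin{defi}[cf.~\cite{Pud03}, {\cite[Sec.17.9]{prf}}]
A proof system P has the {\bf feasible disjunction property} (fdp) if there is a constant $c$ such that
\[
\min(\bs_P(\alpha), \bs_P(\beta))\ \le\ \bs_P(\alpha \vee \beta)^c
\]
for all formulas $\alpha, \beta$ with no atom in common.
\end{defi}

\noindent
The property has been studied since the 1980s. It holds for resolution and cutting planes~\cite{Pud97}, and
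Garl\'{\i}k~\cite{Gar} proved that it fails for $k$-DNF resolution, $k \geq 2$. A failure is not inherited by
stronger systems, which may prove one of the disjuncts easily. Indeed, a p-bounded system has the fdp, so refuting
the property for F or EF entails assuming or proving a lower bound for that system.

Conditional negative results are known for sufficiently strong systems. An argument of Rudich~\cite{Rud} rules out
the fdp for systems that efficiently prove a strong circuit lower bound, provided there are no NP/poly-natural proofs.
Kraj\'{\i}\v{c}ek~\cite{Kra-fdp} assumes the demi-bit conjecture and a lower bound for circuits with an NP oracle, and
rules out the \emph{strong} fdp, in which any number of disjuncts is allowed, for all systems above a certain extension of EF.
Both arguments need extra axioms that are not known to have short EF-proofs. Further results, based on assumptions about
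implicit proof systems~\cite{Kha} and about proof complexity generators~\cite{k4}, are discussed in~\cite{Kra-fdp}.
As far as we know, the failure of the fdp for F or EF themselves has not been derived from the hardness of any standard
computational problem.

\bigskip

We derive it here from the hardness of refuting noisy linear equations. An \emph{affine form} is an expression
$\ell(x) = a \cdot x + b$ over $\ff$. We identify a tuple $E = (\ell_1, \dots, \ell_q)$ of forms with the system of equations
$\ell_i(x) = 0$, so that the Hamming weight $\wt(E(x))$ is the number of equations violated by $x$. Let $\Far(E,r)$ be the p-size
formula with atoms $x$ expressing
\[
\wt(E(x)) > r\ ,
\]
written with the usual formulas for parity and for counting~\cite{Bus}. Fix a rational $\gamma$ with
\[
0.618\ldots = \frac{\sqrt 5 - 1}{2}\ <\ \gamma\ <\ 1\ ,
\]
for example $\gamma = 2/3$. Let $\Far_n$ be the random formula $\Far(E, n^{3-\gamma})$, where $E$ consists of $n^3$ independent uniformly
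random forms in $n$ unknowns. It says that every assignment violates more than an $n^{-\gamma}$ fraction of the equations. By the Chernoff
bound it is a tautology with probability $1 - 2^{-\Omega(n^3)}$; in fact every assignment violates at least a third of them.
Our hypothesis about a proof system P is:
\begin{itemize}
\item[$(\mathrm{H}_P)$] For every $c \geq 1$ and all large enough $n$, $\Prob[\bs_P(\Far_n) > n^c] \geq 1/n$.
\end{itemize}
Its \emph{exponential form} has $2^{n^\rho}$, for some fixed $\rho > 0$, in place of $n^c$.

Call P \emph{normal} if $\bs_P(\varphi) \le s^{O(1)}$ whenever $\varphi$ has an F-derivation of size at most $s$ from substitution instances of
formulas $\psi$ with $\bs_P(\psi) \le s$. Systems F and EF and their extensions by p-time sets of axiom schemes are normal. Every
proof system Q is simulated by a normal one: let F use any substitution instance of a formula for which a Q-proof is attached.

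\begin{thm} \label{main}
There is a p-time samplable sequence of random pairs of formulas $(\alpha_n, \beta_n)$, with no atom in common, such that:
\begin{enumerate}

\item The disjunction $\alpha_n \vee \beta_n$ always has an F-proof of size $n^{O(1)}$.

\item With probability $1 - o(1)$ both $\alpha_n$ and $\beta_n$ are tautologies.

\item If P is normal and satisfies $(\mathrm{H}_P)$, then for every $c \geq 1$, with probability $1 - o(1)$, neither $\alpha_n$ nor
$\beta_n$ has a P-proof of size at most $n^c$. Under the exponential form of $(\mathrm{H}_P)$ the same holds for size $2^{n^{\rho/3}}$.

\end{enumerate}
Hence no normal P satisfying $(\mathrm{H}_P)$ has the fdp. This applies in particular to F and to EF.
\end{thm}

\begin{cor} \label{cor}
Assume that $(\mathrm{H}_P)$ holds for all proof systems P.
\begin{enumerate}

\item No proof system that simulates F has the fdp.

\item There is a constant $c$ for which $\alpha_n$ is, with probability $1-o(1)$, a tautology with
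$\bs_F(\alpha_n) > |\alpha_n|^c$, and yet every NP set
\[
X\ \subseteq\ \{\varphi \mid \bs_F(\varphi) > |\varphi|^c\}
\]
contains $\alpha_n$ only with probability $o(1)$.

\end{enumerate}
\end{cor}

\noindent
We also record two other routes to the failure of the fdp. The first uses the customary noise rate $\Theta(n^{-1/2})$ and
a linear number of equations, but it asks for pseudo-randomness against non-deterministic circuits in the sense of the
super-bits of~\cite{Rud}. The second needs only a worst-case separation of uniform classes, but it does not reach down to F or EF.

\begin{thm} \label{other}
\hfill
\begin{enumerate}

\item Let $A \in \ff^{4n \times n}$, $b \in \ff^{4n}$ and $z \in \ff^n$ be uniform, and let the bits of $e \in \ff^{4n}$ be independent, each equal to
$1$ with probability $1/(8\sqrt n)$. Assume that for all p-size non-deterministic circuits $D_n$
\[
\Prob[D_n(A,b) = 1] - \Prob[D_n(A, Az+e) = 1]\ \le\ n^{-\omega(1)}\ .
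\]
Then no proof system that simulates F has the fdp.

\item If $\up \not\subseteq \conp$, then there is a proof system Q such that no proof system that simulates Q has the fdp.

\end{enumerate}
\end{thm}

\begin{rems*}
\hfill
\begin{enumerate}

\item Hypothesis $(\mathrm{H}_P)$ is a refutation version of the low-noise learning parity with noise (LPN) assumption. It is unproved for F
and EF, and it speaks about the single system P only. Non-deterministic versions of LPN, with various parameters, are used in~\cite{CL}
and~\cite[App.B]{RWZ}. We know of no proof system in which $\Far_n$ typically has proofs of size $2^{n^{o(1)}}$. The certificates
of~\cite{FKO} for sparse equations are built from small linear dependencies, and our random systems almost surely have none of
size $o(n/\log n)$. See~\cite{KLM} for refutation algorithms and sum-of-squares lower bounds for dense systems.

\item Part (2) of Corollary~\ref{cor} says that a true Frege lower bound for a random tautology has no short certificate of any kind.
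The same then holds for EF. Pich and Santhanam~\cite{PS} proved barriers of this type for strong enough non-uniform proof systems.
For EF they obtained, under hardness assumptions, an alternative: either there is such a barrier, or EF does not efficiently prove any
super-polynomial circuit lower bound. Under our hypothesis the barrier exists regardless of what EF proves about circuits.

\item The exponential form of $(\mathrm{H}_F)$ rules out the fdp also for Frege systems of every large enough constant depth.
Turn $\alpha_n$ and $\beta_n$ into DNFs by limited extension, using disjoint sets of new atoms; this changes the sizes of F-proofs only polynomially.
By~\cite{FPS}, DNFs with p-size F-proofs have, for every $\sigma > 0$, proofs of some constant depth and size $2^{O(n^\sigma)}$.
Take $\sigma < \rho/3$ and apply Theorem~\ref{main}.

\item Playing a sparse error vector against a sparse linear dependency is the idea of Alekhnovich's cryptosystem~\cite{Ale}, and
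perfectly binding commitments were obtained from low-noise LPN in~\cite{GHKW}. The double counting in Claim~\ref{upper} is akin to that
in~\cite{FKO}. The additional point in Theorem~\ref{main} is that short proofs of either disjunct are turned, inside P, into proofs that
exclude \emph{every} sparse error vector. Theorem~\ref{other}(2) adapts the way in which UP is related to the separation of NP pairs
in~\cite{GS,GRS}.

\end{enumerate}
\end{rems*}

\bigskip
\noindent
{\bf Proof of Theorem~\ref{main}.}

\medskip

We describe F-derivations in words. Apart from propositional logic they use two kinds of facts:
\begin{itemize}

\item identities obtained by expanding and reordering sums over $\ff$;

\item elementary counting, for subsets of a p-size domain and maps between them that are defined by p-size formulas:
cardinalities add over disjoint unions, they multiply over products of constantly many sets, and the domain of an injective map is no larger than
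its target.

\end{itemize}
All of these have p-size F-proofs, cf.~\cite{Bus} or~\cite[Chpts.IX and X]{CN}.

Put $\epsilon := (\gamma^2 + \gamma - 1)/10$. By the choice of $\gamma$ we have $0 < \epsilon < (2\gamma - 1)/10$. Let $d$ be the constant
$\lceil 2/\epsilon \rceil$. Given a large $n$, let $m$ be the power of $2$ with $2n \le m < 4n$, and put
\[
w := \lceil n^{1 - \gamma + \epsilon} \rceil\ ,\quad
t := dw\ ,\quad
k := \lfloor n^{\gamma - 2\epsilon} \rfloor\ ,\quad
N := t(k+1)\ ,\quad
W := \lfloor m n^{-\epsilon} \rfloor\ .
\]
Since $N = O(n^{1-\epsilon})$, $\gamma - 2\epsilon > 1/2$ and $\epsilon d \geq 2$, for large $n$ we have
\begin{equation} \label{par1}
t \le N \le m - n\ ,\qquad k \le n \le k^2\ ,\qquad m W^d \le 4m^d/n\ .
\end{equation}
We shall also need that each of the two triples $(\nu, q, r) = (n, m, w)$ and $(\nu, q, r) = (k, mt, W)$ satisfies
\begin{equation} \label{par2}
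\frac{\nu^3}{q} = \Omega(n^\epsilon) \qquad \mbox{and} \qquad \frac{r \nu^\gamma}{q} = \Omega(n^\epsilon)\ .
\end{equation}
For the first triple the two ratios are $\Theta(n^2)$ and $\Theta(n^\epsilon)$. For the second they are
$\Theta(n^{4\gamma - 2 - 7\epsilon})$ and $\Theta(n^{\gamma^2 + \gamma - 1 - (2 + 2\gamma)\epsilon})$, and these exponents exceed $13\epsilon$ and
$6\epsilon$, respectively.

Let $L = (\ell_{ij})$ be an array of affine forms in unknowns $x = (x_1, \dots, x_k)$, with $m$ rows and $t$ columns. We associate with it two formulas:
\begin{itemize}

\item $\alpha_L$ has atoms $y = (y_1, \dots, y_m)$. It says: if for every column $j$ the form $\sum_i y_i \ell_{ij}$ equals,
coefficient by coefficient, the constant form $1$, then $\wt(y) > w$.

\item $\beta_L$ has atoms $x$. It says: for some row $i$ there are at least $d$ columns $j$ with $\ell_{ij}(x) = 1$.

\end{itemize}
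Both have size between $n$ and $n^{O(1)}$. The pair $(\alpha_n, \beta_n)$ is $(\alpha_L, \beta_L)$ for a uniformly random $L$.

\begin{myclm} \label{upper}
For every $L$ the formula $\alpha_L \vee \beta_L$ has an F-proof of size $n^{O(1)}$.
\end{myclm}

\smallskip
\noindent
Argue in F and suppose that both disjuncts are false. Write $\ell_{ij}(x) = \sum_h a_{ijh} x_h + b_{ij}$. As $\alpha_L$ is false, for every $j$
\[
\sum_i y_i \ell_{ij}(x)\ =\ \sum_h x_h \Big(\sum_i y_i a_{ijh}\Big) + \sum_i y_i b_{ij}\ =\ 1\ .
\]
So the set $S := \{(i,j) \mid y_i = 1 \wedge \ell_{ij}(x) = 1\}$ meets every column, and $|S| \geq t$. On the other hand, $S$ meets at most
$\wt(y) \le w$ rows and, as $\beta_L$ is false, it has at most $d-1$ elements in each. Thus $|S| \le w(d-1) < t$, a contradiction.

\bigskip

This is part (1). For part (2), note that $y = 0$ never falsifies $\alpha_L$, and that a fixed $y \neq 0$ satisfies its premise with probability
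$2^{-N}$. Hence $\alpha_L$ is falsifiable with probability at most $(m+1)^w 2^{-dw(k+1)} = o(1)$. For a fixed $x$ the values $\ell_{ij}(x)$ are
independent uniform bits. As $t \geq 2d$, each row has fewer than $d$ ones with probability at most $1/2$. Hence $\beta_L$ is falsifiable with probability at most
$2^{k - m} = o(1)$.

We turn to part (3). Fix a normal P and a constant $\delta > 0$. In the next three claims $n$ is large enough in terms of $\delta$,
$s \geq n$ is arbitrary, and the exponents in $s^{O(1)}$ depend only on P and $\gamma$. We first reduce $\Far_\nu$ to smaller systems
of equations.

\begin{myclm} \label{blocks}
Let $(\nu, q, r)$ be one of the two triples in (\ref{par2}). Assume that a random system $E_0$ of $q$ equations in $\nu$ unknowns satisfies
$\bs_P(\Far(E_0, r)) \le s$ with probability at least $\delta/2$. Then $\bs_P(\Far_\nu) \le s^{O(1)}$ with probability greater than $1 - 1/\nu$.
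\end{myclm}

\smallskip
\noindent
From the $\nu^3$ equations of the random system $E$ form $B := \lfloor \nu^3/q \rfloor$ disjoint blocks of size $q$. Call a block $E_0$ good if
$\bs_P(\Far(E_0,r)) \le s$. The blocks are independent and $B = \Omega(n^\epsilon)$. By the Chernoff bound at least $\delta B/4$ of them are good, except with
probability $e^{-\delta B/16} < 1/\nu$. In that case, adding up the inequalities $\Far(E_0,r)$ for the good blocks, we derive in F that
\[
\wt(E(x))\ >\ \frac{\delta B r}{4}\ \geq\ \frac{\delta}{8} \cdot \frac{r \nu^\gamma}{q} \cdot \nu^{3 - \gamma}\ \geq\ \nu^{3-\gamma}\ ,
\]
where the last inequality holds by (\ref{par2}). The derivation has size $n^{O(1)}$, and the claim follows because P is normal.

\begin{myclm} \label{left}
Assume $\Prob_L[\bs_P(\alpha_L) \le s] \geq \delta$. Then a random system $E_0$ of $m$ equations in $n$ unknowns satisfies
$\bs_P(\Far(E_0, w)) \le s^{O(1)}$ with probability at least $\delta/2$.
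\end{myclm}

\smallskip
\noindent
This is the standard passage from a generator matrix to a parity check matrix. Identify $L$ with the matrix $H \in \ff^{N \times m}$ whose
$i$-th column lists the coefficients of all forms in the $i$-th row of $L$. Then $H$ is uniform and $\alpha_L$ reads
\begin{equation} \label{syn}
Hy = u\ \rightarrow\ \wt(y) > w
\end{equation}
for a fixed vector $u \neq 0$. Call $H$ good if $\bs_P(\alpha_L) \le s$. Write $E_0(z) = Az + b$ with $A \in \ff^{m \times n}$ and $b \in \ff^m$.

Let $\Omega$ be the set of triples $(A,b,H)$ such that $(A|b)$ has rank $n+1$, $H$ has rank $N$, and
\[
HA = 0\ ,\qquad Hb = u\ .
\]
The set is non-empty. Indeed, extend the columns of any $(A|b)$ of rank $n+1$ to a basis of $\ff^m$. By (\ref{par1}) this adds at least $N-1$ vectors,
and we can choose their images under $H$ so that together with $u$ they span $\ff^N$.

An invertible $m \times m$ matrix $T$ permutes $\Omega$ by $(A,b,H) \mapsto (TA, Tb, HT^{-1})$. This action is transitive on the matrices $(A|b)$ of full rank,
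and also on the matrices $H$ of full rank. Therefore, in a uniformly random triple from $\Omega$, each of $(A|b)$ and $H$ is uniform among the
matrices of full rank. Unrestricted random matrices of these two shapes fail to have full rank with probability at most $2^{n+1-m}$ and $2^{N-m}$, respectively.
It follows that a $\delta - o(1)$ fraction of the triples have a good $H$. Hence for a $\delta - o(1) \geq \delta/2$ fraction of all
$(A,b)$ there is a good $H$ with $HA = 0$ and $Hb = u$.

For such $A$, $b$ and $H$ substitute $y := Az + b$ in (\ref{syn}). The premise $H(Az+b) = u$ has a p-size F-proof and the conclusion is
$\Far(E_0, w)$. The normality of P gives the claim.

\bigskip

The second disjunct needs a different idea. A proof of $\beta_L$ gives only $d$ violated equations, and we need more than $W$.
We shall shift the columns of $L$ against each other in polynomially many ways. A small set of violated equations cannot put $d$ elements into one
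row under many of these shifts.

\begin{myclm} \label{right}
Assume $\Prob_L[\bs_P(\beta_L) \le s] \geq \delta$. Then $L$, viewed as a random system of $mt$ equations in $k$ unknowns, satisfies
$\bs_P(\Far(L, W)) \le s^{O(1)}$ with probability at least $\delta/2$.
\end{myclm}

\smallskip
\noindent
Index the rows by the elements of the field $K$ of size $m$, and the columns by $t$ distinct elements of $K$. For each of the $m^d$ polynomials $p$ over
$K$ of degree less than $d$, let $L^p$ be the array whose entry at position $(i,j)$ is $\ell_{i + p(j), j}$. Put
\[
G\ :=\ \{p \mid \bs_P(\beta_{L^p}) \le s\}\ .
\]
For a fixed $p$ the array $L^p$ is uniformly distributed, so the expectation of $|G|/m^d$ is at least $\delta$. Consequently
\begin{equation} \label{many}
|G|\ \geq\ \delta m^d/2
\end{equation}
with probability at least $\delta/2$. Fix an $L$ satisfying (\ref{many}). We derive $\Far(L,W)$ in F from the formulas $\beta_{L^p}$, $p \in G$, all of which have
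the same atoms $x$.

Let $Z := \{(i,j) \mid \ell_{ij}(x) = 1\}$. For $p \in G$ the formula $\beta_{L^p}$ says that there are a row $i$ and distinct columns $j_1, \dots, j_d$ such that
\begin{equation} \label{tuple}
\big(i,\ (i + p(j_1), j_1),\ \dots,\ (i + p(j_d), j_d)\big)\ \in\ K \times Z^d\ .
\end{equation}
Map $p$ to the lexicographically first such tuple. As $d$ is constant, there are only $n^{O(1)}$ polynomials and tuples, and the graph of the map is
defined by p-size formulas in $x$. The arithmetic of $K$ enters only into the indexing of these formulas.

A tuple of the form (\ref{tuple}) determines the values of $p$ at $d$ distinct points, and so it determines $p$. Thus different polynomials have
disjoint sets of possible images, whatever $x$ is, and the map is injective. Counting gives $|G| \le m |Z|^d$. If $|Z| \le W$, then (\ref{many}) and (\ref{par1}) yield
\[
\delta m^d/2\ \le\ m W^d\ \le\ 4m^d/n\ ,
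\]
which is false for $n > 8/\delta$. So $|Z| > W$, and this is $\Far(L,W)$. The derivation has size $n^{O(1)}$, and the claim follows by normality.

\bigskip

Now let $s = n^c$ and suppose that part (3) fails. Then there is $\delta > 0$ such that for infinitely many $n$ the assumption of Claim~\ref{left} or of
Claim~\ref{right} holds. Claim~\ref{blocks} applies with $\nu = n$ in the first case and with $\nu = k$ in the second. In both cases $n \le \nu^2$. Hence for
infinitely many $\nu$ we have $\bs_P(\Far_\nu) \le s^{O(1)} \le \nu^{O(c)}$ with probability greater than $1 - 1/\nu$, contrary to $(\mathrm{H}_P)$.

For $s = 2^{n^{\rho/3}}$ the same argument gives the bound $s^{O(1)} \le 2^{O(\nu^{2\rho/3})} \le 2^{\nu^\rho}$, contrary to the exponential form.
Finally, a normal P simulates F, so parts (1) and (3) show that it does not have the fdp.
\qed

\bigskip
\noindent
{\bf Proof of Corollary~\ref{cor}.}

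\medskip

Every proof system is simulated by a normal one. The polynomial lower bounds in part (3) of Theorem~\ref{main} therefore hold for all proof systems.
Together with parts (1) and (2) of the theorem, this gives statement (1) and the first half of statement (2).

If $\beta_L$ is not a tautology, substitute a falsifying assignment into the proof from Claim~\ref{upper}. This yields an F-proof of $\alpha_L$ of size
$n^{O(1)}$. Choose $c$ so that this size is at most $|\alpha_L|^c$. For any $X$ as in statement (2), the set
\[
\{\beta_L \mid \alpha_L \in X\}
\]
is then an NP set of tautologies. Its members have p-size proofs in some proof system, namely in one that accepts the NP witnesses as proofs.
By the previous paragraph the set contains $\beta_n$ with probability $o(1)$. So $X$ contains $\alpha_n$ with probability $o(1)$.
\qed

\bigskip
\noindent
{\bf Proof of Theorem~\ref{other}.}

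\medskip

For part (1) take $m := 4n$, $t := n$ and $w := d := \lfloor \sqrt n \rfloor$. Choose $A \in \ff^{m \times n}$ and $b_1, \dots, b_t \in \ff^m$ uniformly.
Let $L$ be the array whose $j$-th column is $Ax^j + b_j$, where $x^1, \dots, x^t$ are disjoint $n$-tuples of unknowns, and define $\alpha_L$ and $\beta_L$ as before.
Claim~\ref{upper} remains valid, as its proof used only $w(d-1) < t$. After trivial and repeated equations are omitted, $\alpha_L$ is the formula (\ref{syn}) for the uniform
$2n \times 4n$ matrix $H := (A|b_1|\dots|b_t)^{\top}$ and the vector $u := (0^n, 1^n)$.

Suppose that P simulates F and has the fdp. Then for some $s = n^{O(1)}$ one of the events $\bs_P(\alpha_L) \le s$ and $\bs_P(\beta_L) \le s$ has probability at least $1/2$ for
infinitely many $n$.

In the first case we violate the assumption in dimension $2n$. Given an input with $8n$ rows, let $(A', b')$ consist of its first $4n$ rows.
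Accept if there are $H$ with $HA' = 0$ and $Hb' = u$, and a P-proof of the corresponding formula $\alpha_L$ of size at most $s$. This is a p-size non-deterministic test.
The argument with $\Omega$ in Claim~\ref{left} applies, with $2n$ unknowns and $N = 2n = m - 2n$. It shows that a uniform input is accepted with probability at least $1/2 - o(1)$.
If $b' = A'z + e'$ and the test accepts, then $He' = u$ and so $\wt(e') > w$. The expected weight of $e'$ is below $\sqrt n/2$, so by the Chernoff bound this has probability $o(1)$.

In the second case consider the test that accepts $(A, b_1, \dots, b_t)$ if $\bs_P(\beta_L) \le s$. Replace the vectors $b_j$, one at a time, by $Az_j + e_j$, with independent
$z_j$ and $e_j$ distributed as in the assumption. After the last replacement the assignment $x^j := z_j$ gives the array of values $(e_1| \dots |e_t)$.
Its rows have expected weight $\sqrt n/8$. By the Chernoff bound, with probability $1 - o(1)$ all rows have weight less than $d$, and then $\beta_L$ has no proof.
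The acceptance probability thus falls from at least $1/2$ to $o(1)$, and at some step $j$ it falls by at least $1/(3t)$. By averaging, fix the random choices made for the other
columns; they are independent of $A$ and $b_j$. What remains is a p-size non-deterministic circuit with input $(A, b_j)$ that violates the assumption.

\smallskip

For part (2) take $U \in \up \setminus \conp$, with a p-time witness relation under which each string $a$ has at most one witness, of length exactly $r = |a|^{O(1)}$.
For $i \le r$ and $v \in \{0,1\}$, construct in p-time a formula $\tau_{a,i,v}$ that is a tautology iff $a$ has no witness with $i$-th bit $v$. Use disjoint atoms for $v = 0$ and $v=1$.
By the uniqueness of witnesses all the formulas
\[
\tau_{a,i,0} \vee \tau_{a,i,1}
\]
are tautologies. Let Q be a proof system that accepts $(a,i)$ as a proof of this formula.

Suppose that P simulates Q and has the fdp. Then for every $a$ there are bits $v_1, \dots, v_r$ such that all the formulas $\tau_{a,i,v_i}$ have p-size P-proofs. For any such bits, the only
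possible witness for $a$ is $(1 - v_1, \dots, 1 - v_r)$. A non-deterministic machine can guess the bits and the proofs, and accept iff this string is not a witness. It accepts exactly
the complement of $U$, contradicting $U \notin \conp$.
\qed

\bigskip

\noindent
Two questions remain. We do not know whether $(\mathrm{H}_P)$ can be replaced in Theorem~\ref{main} by the hardness of refuting random 3-CNFs. Nor do we know whether
the weakest possible hypothesis suffices, that is, whether EF has the fdp only if it is p-bounded.

\end{document}
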